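\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{deduce}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\bf\LARGE The Hamiltonian Theme in the Square of a $k$-Connected Graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fleischner and Chia proved that $2$-connected graphs have the ${\cal F}_4$ property, and Ekstein and Fleischner proved that they have the ${\cal H}_4$ property. We show that, for every $k\geq 2$, every $k$-connected graph $G$ has the ${\cal F}_{2k}$ and ${\cal H}_{2k}$ properties. That is, any two vertices are joined by a hamiltonian path of $G^2$ which uses distinct edges of $G$ at $2k-2$ prescribed vertices, and some hamiltonian cycle of $G^2$ uses distinct edges of $G$ at $2k$ prescribed vertices. Both bounds are best possible for every $k$.
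\end{abstract}

\section{Introduction}

The square $G^2$ of a graph $G$ has vertex set $V(G)$, two vertices being adjacent if their distance in $G$ is one or two. If $G$ is $2$-connected, then $G^2$ is hamiltonian \cite{f74} and even hamiltonian connected \cite{chjkn}. To combine such cycles and paths at cutvertices, one needs them to use edges of $G$ itself at given vertices. This leads to the following notions, taken from \cite{cef} and \cite{ef1}. All graphs are finite and simple.

\begin{define}
A path or cycle $Q$ in $G^2$ {\em serves} a set $X\subseteq V(G)$ if there are distinct edges $e_x\in E(Q)\cap E(G)$, $x\in X$, such that $e_x$ is incident to $x$. We then say that $e_x$ serves $x$.

The graph $G$ has the {\em ${\cal F}_m$ property} if, for any distinct vertices $x_1,\dots,x_m$, some $x_1x_2$-hamiltonian path of $G^2$ serves $\{x_3,\dots,x_m\}$. It has the {\em ${\cal H}_m$ property} if every set of $m$ vertices is served by a hamiltonian cycle of $G^2$.
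\end{define}

For $2$-connected graphs, the ${\cal F}_3$ property goes back to Fleischner \cite{f76}. The ${\cal F}_4$ property was established by Chia, Ekstein and Fleischner \cite{cef} for DT-graphs and by Fleischner and Chia \cite{fc} in general. Ekstein and Fleischner \cite{ef1} deduced the ${\cal H}_4$ property, and in \cite{ef2} they determined the block-cutvertex structures which force the square to be hamiltonian or hamiltonian connected. Neither ${\cal F}_5$ nor ${\cal H}_5$ holds for all $2$-connected graphs.

We determine exactly what higher connectivity yields: every $k$-connected graph has the ${\cal F}_{2k}$ and ${\cal H}_{2k}$ properties (Theorems \ref{path} and \ref{cycle}), while $K_{k,t}$ with $t>k$ has neither ${\cal F}_{2k+1}$ nor ${\cal H}_{2k+1}$. To our knowledge, nothing beyond ${\cal F}_4$ and ${\cal H}_4$ was known for any $k\geq3$.

The idea is to cover the prescribed vertices by a small subgraph and to cut this subgraph into at most $k-1$ pieces, each responsible for only a few of them. Since there are fewer than $k$ pieces, the rest of $G$ can be distributed among the pieces ear by ear. The known results on $2$-connected graphs then apply inside each piece. We state these results now; quoted theorems are labelled by letters.

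\begin{theorem}\label{A} {\rm(\cite[Theorem 4]{fc})}
If $G$ is $2$-connected and $x_1,\dots,x_4$ are distinct vertices, then $G^2$ has an $x_1x_2$-hamiltonian path serving $\{x_3,x_4\}$.
\end{theorem}

\begin{theorem}\label{B} {\rm(\cite[Theorem 3]{fc}, the strong ${\cal F}_3$ property)}
If $G$ is $2$-connected and $x_1,x_2,x_3$ are distinct vertices, then $G^2$ has an $x_1x_2$-hamiltonian path serving $\{x_1,x_3\}$.
\end{theorem}

\begin{theorem}\label{C} {\rm(\cite[Theorem 2]{ef1})}
Every $2$-connected graph with at least four vertices has the ${\cal H}_4$ property.
\end{theorem}

Let $W\subseteq V(G)$ and $x\notin W$. An {\em $s$-fan} from $x$ to $W$ consists of $s$ paths starting at $x$, disjoint except for $x$, each having its last vertex and no other vertex in $W$. These last vertices are the {\em ends} of the fan. We use Menger's theorem in the following two forms (see \cite[Chapter 3]{die}).

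\begin{theorem}\label{D}
(i) Let $R,T\subseteq V(G)$. If no set of fewer than $r$ vertices meets all paths from $R$ to $T$, then there are $r$ disjoint such paths, each meeting $R\cup T$ in its endvertices only.

(ii) If $G$ is $k$-connected and $x\notin W\subseteq V(G)$, then there is a $\min\{k,|W|\}$-fan from $x$ to $W$.
\end{theorem}

For a path $P$ we write $P[a,b]$ for its subpath between $a$ and $b$. For an oriented cycle $C$, $C[a,b]$ is the arc from $a$ to $b$ in the direction of $C$.

A {\em $uv$-chain} is a connected graph with blocks $B_1,\dots,B_m$ and distinct vertices $u=b_0,b_1,\dots,b_m=v$ such that $b_{i-1},b_i\in V(B_i)$ and $b_1,\dots,b_{m-1}$ are its cutvertices. Blocks may be single edges. In any graph, the blocks containing an edge of a given $uv$-path form a $uv$-chain, and this chain contains every path between two of its vertices.

Finally we recall an operation used throughout \cite{fc,ef1,ef2}. Let $H_1$ and $H_2$ be graphs with exactly one common vertex $c$. Let $Q_1$ be a hamiltonian path or cycle of $H_1^2$ containing an edge $cc_1\in E(H_1)$, and let $Q_2$ be a hamiltonian path of $H_2^2$ from $c$ to a neighbor $c_2$ of $c$ in $H_2$. Then
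$$(Q_1-cc_1)\cup Q_2\cup\{c_1c_2\}$$
is a hamiltonian path of $(H_1\cup H_2)^2$ with the same endvertices as $Q_1$, or a hamiltonian cycle, respectively. We say that $Q_2$ is {\em spliced} into $Q_1$ at $cc_1$. No edge other than $cc_1$ is lost.

\section{Beyond a single block}

This section contains the lemmas needed for the two main theorems. The first is a variant of the statements on block chains in \cite{fc} and \cite{ef1}.

\begin{support}\label{chain}
Let $H$ be a $uv$-chain, $u\neq v$.

(i) If $X\subseteq V(H)-\{v\}$ and $|X|\leq2$, then $H^2$ has a $uv$-hamiltonian path serving $X$.

(ii) $H^2$ has a hamiltonian path which joins $u$ to a neighbor of $u$ in $H$ and serves $\{v\}$.
\end{support}

\pf (i) This is trivial for $H=K_2$. If $H$ is $2$-connected, we may assume $|X|=2$; then Theorem \ref{B} applies if $u\in X$, and Theorem \ref{A} applies otherwise. In general, the sets $V(B_i)-\{b_i\}$ partition $V(H)-\{v\}$. Take in each $B_i^2$ a $b_{i-1}b_i$-hamiltonian path serving $X\cap(V(B_i)-\{b_i\})$, and concatenate these paths.

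(ii) We use induction on the number $m$ of blocks. Let $u'$ be a neighbor of $u$ in $B_1$. Since $b_1\neq u$, part (i) gives a $u'u$-hamiltonian path $Q_1$ of $B_1^2$ serving $\{b_1\}$. If $m=1$, we are done. Otherwise apply the induction hypothesis to the $b_1v$-chain $B_2\cup\dots\cup B_m$, and splice the resulting path into $Q_1$ at the edge serving $b_1$. \qed

Let $K$ be a connected subgraph of $G$ with at least two vertices. An {\em ear} of $K$ is a path in $G$ of length at least two which has its two endvertices, and no other vertex, in $K$. An {\em extension} of $K$ is a graph obtained from $K$ by successively adding ears (possibly none). An extension of a $2$-connected graph is $2$-connected. Moreover,
\begin{equation}\label{blocks}
\mbox{every block of an extension of $K$ contains an edge of $K$,}
\end{equation}
because each new ear lies on a cycle together with an edge that was present before.

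\begin{support}\label{absorb}
Let $G$ be $k$-connected and let $K_1,\dots,K_m$, $1\leq m\leq k-1$, be connected subgraphs with at least two vertices each. Then there are extensions $K_i'$ of $K_i$ which together cover $V(G)$ and satisfy $V(K_i')\cap V(K_j')=V(K_i)\cap V(K_j)$ for $i\neq j$.
\end{support}

\pf Choose extensions satisfying the last condition such that $W=\bigcup_i V(K_i')$ is as large as possible. Suppose $G-W$ has a component $D$, and let $N\subseteq W$ be the set of its neighbors. Either $N=W$, or $N$ separates $G$ and hence $|N|\geq k>m$. In both cases some $K_i'$ contains two vertices of $N$. A path joining them through $D$ is an ear of $K_i'$ whose inner vertices lie outside $W$. Adding it to $K_i'$ contradicts the choice of $W$. \qed

Next we describe the subgraphs from which the pieces $K_i$ will be cut.

\begin{define}
Let $P$ be a path or cycle in $G$ and let $X\subseteq V(G)$. A {\em comb for $X$ on $P$} is the union of $P$ and pairwise disjoint paths $L_x$, $x\in X$, where $L_x$ leads from $x$ to a vertex of $P$ and has no other vertex on $P$. We call $L_x$ a {\em tooth} and its vertex on $P$ its {\em foot}. If $P$ is a $uv$-path, $u\neq v$, and $v$ is not a foot, we speak of a {\em $uv$-comb}.
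\end{define}

Note that the feet are distinct, and that every $x\in X\cap V(P)$ forms a trivial tooth and is its own foot.

\begin{support}\label{piece}
Let $K$ be an extension of a $uv$-comb for $X$, where $|X|\leq2$. Then $K^2$ has a $uv$-hamiltonian path serving $X$.
\end{support}

\pf Let the comb be on $P$, and let $K_0$ be the $uv$-chain formed by the blocks of $K$ containing an edge of $P$. Every path of $K$ between two vertices of $K_0$ lies in $K_0$. Hence $L_x\cap K_0$ is a subpath of $L_x$ leading from its foot to some vertex $c_x$. The vertices $c_x$ are distinct, and they differ from $v$ because $v$ lies on no tooth.

If $c_x\neq x$, let $K_x$ be the $c_xx$-chain formed by the blocks of $K$ containing an edge of $L_x[c_x,x]$. It has no edge in $K_0$. If $K_x$ met $K_0$ in a vertex other than $c_x$, or if two chains $K_x$ and $K_y$ met each other, then two distinct vertices of $K_0$ would be joined by a path outside $E(K_0)$. So neither happens. By (\ref{blocks}), $K$ is the union of $K_0$ and the chains $K_x$.

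By Lemma \ref{chain}(i), $K_0^2$ has a $uv$-hamiltonian path $Q$ serving $\{c_x:x\in X\}$. For each $x$ with $c_x\neq x$, Lemma \ref{chain}(ii) gives a hamiltonian path of $K_x^2$ from $c_x$ to a neighbor of $c_x$ which serves $\{x\}$. Splicing it into $Q$ at the edge serving $c_x$ yields the required path. \qed

\begin{support}\label{cover}
Let $G$ be $k$-connected. For $j=1,\dots,s$ let $T_j$ be a $u_jv_j$-comb for a nonempty set $X_j$. Suppose these combs are pairwise disjoint and
$$\sum_{j=1}^s\left\lceil |X_j|/2\right\rceil\leq k-1.$$
Then $G^2$ contains disjoint paths $Q_1,\dots,Q_s$ covering $V(G)$ such that $Q_j$ is a $u_jv_j$-path serving $X_j$.
\end{support}

\pf Consider one of the combs, on the $uv$-path $P$ say, and let $d_1,\dots,d_t$ be its feet in order from $u$ to $v$. Put $m=\lceil t/2\rceil$ and
$$p_0=u,\qquad p_i=d_{2i+1}\quad(1\leq i<m),\qquad p_m=v.$$
For $1\leq i\leq m$, let the $i$-th piece consist of $P[p_{i-1},p_i]$ and the teeth whose feet lie on $P[p_{i-1},p_i]-p_i$. It is a $p_{i-1}p_i$-comb with at most two teeth. Every tooth belongs to one piece. The $i$-th and $(i+1)$-st pieces have only $p_i$ in common, and any other two pieces are disjoint.

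Cutting every $T_j$ in this way, we obtain at most $k-1$ pieces in all. By Lemma \ref{absorb} they have extensions which cover $V(G)$ and have no further common vertices. Apply Lemma \ref{piece} to each extension. The paths arising from the pieces of $T_j$ concatenate to the required path $Q_j$. \qed

It remains to find the combs. The first step of the next proof is the rerouting argument behind Dirac's theorem that any $k$ vertices of a $k$-connected graph lie on a cycle \cite{dir}.

\begin{support}\label{comb}
Let $G$ be $k$-connected, $k\geq2$, and let $X\subseteq V(G)$.

(i) If $u\neq v$, $v\notin X$ and $|X|\leq2k-2$, then $G$ contains a $uv$-comb for $X$.

(ii) Let $|X|\leq2k$ and let $C$ be a cycle containing as many vertices of $X$ as possible. Then there is a comb for $X$ on $C$. Moreover, every $x\in X-V(C)$ has a $k$-fan to $C$, and the ends of any such fan divide $C$ into $k$ arcs each having an inner vertex in $X$.
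\end{support}

\pf In (i), let $P$ be a $uv$-path containing as many vertices of $X$ as possible. In (ii), let $P=C$. Put $R=X-V(P)$ and $r=|R|$. We may assume $r\geq1$.

Let $x\in R$, and consider any fan from $x$ to $P$ with $\min\{k,|V(P)|\}$ paths. The segment of $P$ between two consecutive ends has an inner vertex in $X$. Otherwise we could replace it by the path of the fan through $x$ and gain a vertex of $X$. In particular, not all vertices of $P$ are ends, so the fan has $k$ paths. This proves the last sentence of (ii).

Let $j$ be the number of ends lying in $X$. In (i) there are $k-1$ segments, so $|X\cap V(P)|\geq k-1+j$ and therefore $r\leq k-1-j$. In (ii) there are $k$ segments, so $|X\cap V(P)|\geq k+j$ and therefore $r\leq k-j$. Put $T=V(P)-X-\{v\}$ in (i) and $T=V(P)-X$ in (ii). In either case at least $r$ ends of the fan lie in $T$.

Thus, in the graph $G'=G-(V(P)-T)$, every vertex of $R$ has an $r$-fan to $T$. A set of fewer than $r$ vertices misses some $x\in R$, and so it misses one of the paths in the fan of $x$. By Theorem \ref{D}(i), $G'$ contains $r$ disjoint paths from $R$ to $T$, each meeting $P$ only in its last vertex. Together with the trivial paths at the vertices of $X\cap V(P)$, they are the required teeth. \qed

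One extremal situation has to be treated separately for cycles. Watkins and Mesner \cite{wm} showed that if $k\geq3$ and some $k+1$ vertices of a $k$-connected graph lie on no common cycle, then the deletion of suitable $k$ vertices leaves more than $k$ components. The next lemma is a version of their theorem. We prove it in full, since we need a single separating set for $2k$ given vertices.

\begin{support}\label{separate}
Let $G$ be $k$-connected, $k\geq3$, and let $X$ be a set of $2k$ vertices such that no cycle contains more than $k$ of them. Then there is a set $S\subseteq V(G)-X$ with $|S|=k$ such that the vertices of $X$ lie in distinct components of $G-S$.
\end{support}

\pf Call a cycle {\em full} if it contains $k$ vertices of $X$. By Lemma \ref{comb}(ii), full cycles exist, and the ends of a $k$-fan from a vertex of $X$ to a full cycle not containing it lie outside $X$. We first prove the following statement.

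\medskip\noindent
$(*)$ {\em Let $C$ be a full cycle, let $x,x'\in X-V(C)$ be distinct, and let $F$ be a $k$-fan from $x$ to $C$ with set of ends $S$. Then the component of $G-S$ containing $x'$ contains neither $x$ nor a vertex of $C$.}

\medskip
By Lemma \ref{comb}(ii) we can write $S=\{y_1,\dots,y_k\}$ and $X\cap V(C)=\{x_1,\dots,x_k\}$ so that $y_1,x_1,y_2,x_2,\dots,y_k,x_k$ occur on $C$ in this order. Indices are taken modulo $k$. Let $F_i$ be the $xy_i$-path of $F$. If $F_i$ contained $x'$, then replacing $C[y_i,y_{i+1}]$ by $F_i\cup F_{i+1}$ would give a cycle with more than $k$ vertices of $X$. Since $F$ was arbitrary,
\begin{equation}\label{nofan}
\mbox{no $k$-fan from $x$ to $C$ contains $x'$.}
\end{equation}

Put $W=C\cup F$ and $W_i=C[x_{i-1},x_i]\cup F_i$, so that $W=W_1\cup\dots\cup W_k$. Let $F'$ be any $k$-fan from $x'$ to $W$. For two of its ends $a,b$, let $F'[a,b]$ be the $ab$-path in $F'$; it passes through $x'$. We show that the set of ends of $F'$ is $S$.

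\medskip
(a) {\em No $W_i$ contains two ends $a,b$ of $F'$.} If both lie on $C[x_{i-1},x_i]$, replacing the part of this arc between them by $F'[a,b]$ adds $x'$ to $C$ without losing a vertex of $X$. If both lie on $F_i$, replacing $F_i[a,b]$ by $F'[a,b]$ contradicts (\ref{nofan}). Otherwise we may assume by symmetry that $a$ lies on $F_i-y_i$ and $b$ lies on $C[y_i,x_i]-y_i$. Replace $C[y_{i-1},b]$ by
$$F_{i-1}\cup F_i[x,a]\cup F'[a,b].$$
The new cycle loses only $x_{i-1}$ from $X$ and gains $x$ and $x'$, a contradiction.

As $F'$ has $k$ ends, each $W_i$ contains exactly one end $z_i$, and no end lies in two of the $W_i$. Hence $z_i\notin\{x,x_1,\dots,x_k\}$.

\medskip
(b) {\em Every $z_i$ lies on $C$.} Suppose $z_i$ is an inner vertex of $F_i$. If $z_{i+1}$ lies on $C$, let $z=z_{i+1}$ and let $J$ be the trivial path at $z$. Otherwise let $z=y_{i+1}$ and $J=F_{i+1}[z,z_{i+1}]$. The indices $i,i+1,i+2$ are distinct because $k\geq3$. So we can replace $C[z,y_{i+2}]$ by the path
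$$J\cup F'[z_{i+1},z_i]\cup F_i[z_i,x]\cup F_{i+2}.$$
The new cycle loses only $x_{i+1}$ from $X$ and gains $x$ and $x'$, a contradiction.

\medskip
(c) {\em $z_i=y_i$ for every $i$.} Otherwise we may assume by symmetry that $z_i$ is an inner vertex of $C[y_i,x_i]$. Using (b) and $k\geq3$, we see that
$$F_i\cup F_{i+1}\cup C[z_i,y_{i+1}]\cup F'[z_i,z_{i+2}]\cup C[z_{i+2},y_i]$$
is a cycle. It contains $x$, $x'$ and all of $x_1,\dots,x_k$ except $x_{i+1}$, a contradiction.

\medskip
Now let $D$ be the component of $G-V(W)$ containing $x'$, and suppose $D$ has a neighbor $w\in V(W)-S$. Follow a path from $w$ through $D$ until it first meets $F'$, and reroute one path of $F'$ along it. This gives a $k$-fan from $x'$ to $W$ having $w$ as an end, which we have just excluded. So $D$ is a component of $G-S$, and $(*)$ follows.

\medskip
To finish, fix a full cycle $C$, write $X-V(C)=\{r_1,\dots,r_k\}$, and let $S=\{y_1,\dots,y_k\}$ be the set of ends of a $k$-fan from $r_1$ to $C$. Let $D_i$ be the component of $G-S$ containing $r_i$. By $(*)$, $D_i$ avoids $C$ for $i\geq2$, so every $k$-fan from $r_i$ to $C$ also has $S$ as its set of ends. Applying $(*)$ to all ordered pairs $r_i,r_j$ shows that $D_1,\dots,D_k$ are distinct and that all of them avoid $C$.

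Take the $y_iy_{i+1}$-path in the fan of $r_i$, for $i=1,\dots,k$. These paths form a full cycle $C'$ through $S$ whose other vertices lie in $D_1\cup\dots\cup D_k$. Each vertex of $X\cap V(C)$ lies in a component of $G-S$ avoiding $C'$, so its $k$-fans to $C'$ have $S$ as their set of ends. By $(*)$ applied to $C'$, the vertices of $X\cap V(C)$ lie in distinct components of $G-S$ as well. \qed

\section{Arbitrary $k$-connected graphs}

We can now prove the main results. In the first of them the vertex $u$ is allowed to belong to $X$, so it extends Theorem \ref{B} as well as Theorem \ref{A}.

\begin{result}\label{path}
Let $G$ be a $k$-connected graph, $k\geq2$, let $u,v$ be distinct vertices, and let $X\subseteq V(G)-\{v\}$ with $|X|\leq2k-2$. Then $G^2$ has a $uv$-hamiltonian path serving $X$. In particular, $G$ has the ${\cal F}_{2k}$ property.
\end{result}

\pf We may assume $X\neq\emptyset$. By Lemma \ref{comb}(i), $G$ contains a $uv$-comb for $X$. Since $\lceil|X|/2\rceil\leq k-1$, Lemma \ref{cover} with $s=1$ gives the required path. \qed

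\begin{result}\label{cycle}
Let $G$ be a $k$-connected graph, $k\geq2$, and let $X\subseteq V(G)$ with $|X|\leq2k$. Then $G^2$ has a hamiltonian cycle serving $X$. In particular, $G$ has the ${\cal H}_{2k}$ property.
\end{result}

\pf We may assume $X\neq\emptyset$. If $|X|\leq2k-1$, choose $v\in X$ and a neighbor $u$ of $v$. Theorem \ref{path} gives a $uv$-hamiltonian path of $G^2$ serving $X-\{v\}$. The edge $uv$ closes it to a cycle and serves $v$. So let $|X|=2k$. By Theorem \ref{C} we may assume $k\geq3$. Let $C$ be an oriented cycle containing as many vertices of $X$ as possible.

\medskip
{\em Case (A):} $|X\cap V(C)|\geq k+1$.

\smallskip
By Lemma \ref{comb}(ii) there is a comb for $X$ on $C$. Let $d_1,\dots,d_{2k}$ be its feet in cyclic order, with indices modulo $2k$, and put $I=\{i:d_i\in X\}$. Then $|I|\geq k+1\geq4$, and $I$ contains both even and odd indices.

We claim that there are $a,b\in I$ of different parity with $b\not\equiv a\pm1\pmod{2k}$. If not, then in the cycle $1,2,\dots,2k$ every even member of $I$ is adjacent to every odd member of $I$. So $I$ has at most two members of each parity, hence exactly two. These four indices form a $4$-cycle inside a cycle of length $2k\geq6$, which is impossible.

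Let $d_a^+$ and $d_b^+$ be the successors of $d_a$ and $d_b$ on $C$. Delete the edges $d_ad_a^+$ and $d_bd_b^+$ from the comb, and stop regarding $d_a$ and $d_b$ as trivial teeth. What remains is a $d_a^+d_b$-comb for a set $X_1$ and a disjoint $d_b^+d_a$-comb for a set $X_2$, where $X_1\cup X_2=X-\{d_a,d_b\}$. By the choice of $a$ and $b$, both $|X_1|$ and $|X_2|$ are even and positive. Hence
$$\lceil|X_1|/2\rceil+\lceil|X_2|/2\rceil=k-1,$$
and Lemma \ref{cover} yields paths $Q_1$ and $Q_2$. Now $Q_1\cup Q_2\cup\{d_ad_a^+,d_bd_b^+\}$ is a hamiltonian cycle of $G^2$. It serves $X$, because the two added edges serve $d_a$ and $d_b$.

\medskip
{\em Case (B):} $|X\cap V(C)|\leq k$.

\smallskip
Let $S=\{y_1,\dots,y_k\}$ be given by Lemma \ref{separate}. Partition $X$ into sets $X_1,\dots,X_{k-1}$, where $|X_1|=|X_{k-1}|=3$ and the other sets have two elements. For $x\in X_i$, a $k$-fan from $x$ to $S$ contains a $y_iy_{i+1}$-path through $x$ whose inner vertices lie in the component of $G-S$ containing $x$. Let $K_i$ be the union of these paths over $x\in X_i$.

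The paths are internally disjoint, so each $K_i$ is $2$-connected. Furthermore $K_{i-1}$ and $K_i$ have only $y_i$ in common, and any other two of these graphs are disjoint. By Lemma \ref{absorb} they have extensions $K_1',\dots,K_{k-1}'$ which cover $V(G)$ and intersect in the same way. These extensions are again $2$-connected.

For each $i$, the set
$$Y_i=X_i\cup\big(\{y_i,y_{i+1}\}-\{y_1,y_k\}\big)$$
has four elements. By Theorem \ref{C}, $(K_i')^2$ has a hamiltonian cycle $Z_i$ serving $Y_i$. Start with $Z_1$ and proceed as follows for $i=2,\dots,k-1$. Delete from $Z_i$ the edge serving $y_i$, and splice the resulting path into the cycle constructed so far, at the edge of $Z_{i-1}$ serving $y_i$. We end with a hamiltonian cycle of $G^2$. Only edges serving $y_2,\dots,y_{k-1}$ have been deleted, so this cycle serves $X$. \qed

We note two consequences. For $k=2$ they are found in \cite{fc} and \cite{ef1}, respectively.

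\begin{deduce}
Let $G$ be $k$-connected, $k\geq2$, let $uv\in E(G)$, and let $X\subseteq V(G)-\{u,v\}$ with $|X|\leq2k-2$. Then $G^2$ has a hamiltonian cycle which contains $uv$ and serves $X$.
\end{deduce}

\pf Add the edge $uv$ to the path given by Theorem \ref{path}. \qed

\begin{deduce}
Let $G$ be $k$-connected, $k\geq2$, and let $X\subseteq V(G)$ with $|X|\leq2k$. For $x\in X$ let $H_x$ be an $xz_x$-chain meeting $G$ only in $x$, these chains being pairwise disjoint. Then the square of $G\cup\bigcup_{x\in X}H_x$ is hamiltonian.
\end{deduce}

\pf Take the cycle given by Theorem \ref{cycle}. For each $x\in X$, splice into it, at the edge serving $x$, the path of $H_x^2$ given by Lemma \ref{chain}(ii). \qed

\section{Final remarks}

Theorems \ref{path} and \ref{cycle} are best possible for every $k\geq2$. The following examples generalize those given for $k=2$ in \cite{fc} and \cite{ef1}. Suppose $G$ has a set $A$ of $k+1$ vertices of degree $k$ which all have the same neighborhood $S$. This holds, for instance, in the $k$-connected graph $K_{k,t}$ for every $t\geq k+1$. Every edge of $G$ incident to a vertex of $A\cup S$ has an endvertex in $S$.

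A cycle has at most $2k$ edges meeting $S$, so it cannot serve the $2k+1$ vertices of $A\cup S$. Thus $G$ does not have the ${\cal H}_{2k+1}$ property. Likewise, if $u,v\in S$, then a $uv$-path has at most $2k-2$ edges meeting $S$, so it cannot serve the $2k-1$ vertices of $(A\cup S)-\{u,v\}$. Thus $G$ does not have the ${\cal F}_{2k+1}$ property.

We do not know whether, for $k\geq3$, every $k$-connected graph without such a set $A$ has the ${\cal F}_{2k+1}$ and ${\cal H}_{2k+1}$ properties. We also point out that our proofs use Theorems \ref{A}--\ref{C} inside the pieces. They therefore do not supply the shorter proof of the case $k=2$ which is asked for in \cite{ef1}.

\end{document}
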